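\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\opt}{\ensuremath{\mathrm{OPT}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Maximum response time in broadcast scheduling: \\ The limits of approximation schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study {\it pull-based broadcast scheduling} of unit size pages, where the goal is to minimize the maximum response time of $N$ requests. The problem is NP-hard and has a polynomial time approximation scheme (PTAS), but it was not known whether it has an efficient one (an EPTAS). We show that it has no EPTAS unless FPT=W[1]. Under Gap-ETH, a $(1+\eps)$-approximation requires time $N^{\Omega(1/\eps^2)}$, while time $N^{O(\log(1/\eps)/\eps^2)}$ suffices. We also determine the best additive error that can be guaranteed in polynomial time. Unless P=NP, it is $\Theta(\sqrt{\opt\log N})$.
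\end{abstract}

\section{Introduction}
We consider a server that holds pages of unit size and can transmit one page in each of the time slots $1,2,\ldots$. The input consists of $N\geq 2$ requests. A request is a pair $(p,r)$, where $p$ is a page and $r\geq 0$ is an integer called its arrival time. A schedule specifies the page transmitted in each slot, if there is one. The request $(p,r)$ is served in the first slot $t>r$ in which $p$ is transmitted, and its response time (also called flow time) is $t-r$. Thus, one transmission serves all the requests that are waiting for its page. The cost of a schedule is the largest response time of any request, and \opt\ denotes the minimum cost. The entire input is known in advance.

We recall the notions that appear in our results. A $(1+\eps)$-approximation algorithm returns a schedule of cost at most $(1+\eps)\opt$. A PTAS provides such an algorithm, running in polynomial time, for each fixed $\eps>0$. It is an EPTAS if its running time is $f(\eps)\cdot N^{O(1)}$ for a computable function $f$, so that the accuracy does not affect the degree of the polynomial. An algorithm has additive error $h$ if the cost of its schedule is at most $\opt+h$. The exponential time hypothesis (ETH) states that 3-SAT on $n$ variables cannot be solved in time $O(2^{\eta n})$ for some $\eta>0$. Gap-ETH \cite{Dinur,MR} makes the same assertion for the task of separating satisfiable formulas from formulas that are far from satisfiable, and it is stated precisely in Section \ref{sec:disc}. All algorithms in this work are deterministic.

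The study of the maximum response time in this model goes back to Bartal and Muthukrishnan \cite{BM}. Chang, Erlebach, Gailis, and Khuller \cite{CEGK} proved that the problem is NP-hard and that the online rule FIFO is $2$-competitive, and Chekuri, Im, and Moseley \cite{CIM} extended the analysis of FIFO to pages of different sizes. Im and Sviridenko \cite{IS} then designed a PTAS. Their scheme uses dynamic programming when the optimum is at most logarithmic in the input size, and a group-based $\alpha$-point rounding of a linear program otherwise. The degree of its running time grows with $1/\eps$. To the best of our knowledge, NP-hardness has remained the only negative result for the offline problem. It rules out a scheme whose running time is polynomial in both $N$ and $1/\eps$, but it is consistent with an EPTAS, and even with an additive error of $1$.

We show that neither of these is possible under standard assumptions. There is no EPTAS unless FPT=W[1] (Theorem \ref{thm:eptas}). Additive error $c\sqrt{\opt\ln N}$ is NP-hard to achieve for some constant $c>0$ (Theorem \ref{thm:additive}). Under Gap-ETH, the degree of any PTAS is $\Omega(1/\eps^2)$ (Theorem \ref{thm:exponent}). These lower bounds are our main contribution. To show how tight they are, we analyze the two methods of \cite{IS} with explicit parameters (Theorem \ref{thm:alg}). The bound on the additive error is optimal up to a constant factor. The bound on the degree is optimal up to a factor of $O(\log(1/\eps))$, which we do not know how to remove.

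Next, we mention the lower bounds for other problems that are closest to ours. Bansal, Charikar, Krishnaswamy, and Li \cite{BCKL} related the {\it average} response time in broadcast scheduling to the discrepancy of permutations, and obtained an inapproximability result for that objective. Cygan et al.\ \cite{CLPPS}, following an approach suggested by Marx \cite{Marx}, excluded an EPTAS for Closest String by representing the vertices of a graph by codewords of logarithmic length. We use this representation in Section \ref{sec:eptas}. Charikar, Newman, and Nikolov \cite{CNN} showed that it is NP-hard to distinguish set systems of discrepancy zero from those of discrepancy $\Omega(\sqrt{L})$, where $L$ is the number of elements. They amplify a gap by taking signed combinations of many constraints, and we use a blockwise version of this amplification in Section \ref{sec:disc}.

\paragraph{Paper outline.}
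Section \ref{sec:encoding} contains the reduction on which all our lower bounds rest. It shows that an instance of optimal cost $O(L)$ can store a subset of an $L$-element set, and test its intersections with an arbitrarily long list of sets. Each element has a page, whose requests are spaced so that a transmission can serve two consecutive requests but never three. There are two ways to pair up these requests, and the choice between them stores one bit. The bit can change only if some request is served alone. This wastes capacity, and as the server has no spare capacity, the total number of changes is $O(L)$ however long the schedule is. Small shifts of the arrival times let us read the sum of any subset of the bits from the load of one time interval, without changing the bits.

In Section \ref{sec:eptas} we use these tests to verify a clique, which excludes an EPTAS. In Section \ref{sec:disc} we use them to verify many linear equations at once, which gives the two sharper lower bounds. The algorithms are presented in Section \ref{sec:alg}.

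\section{Encoding a system of tests by requests\label{sec:encoding}}
We write $[L]=\{1,\ldots,L\}$, and we let $(x,y]$ denote the set of slots $t$ such that $x<t\leq y$.

\begin{definition}
A {\em test system} consists of an even integer $L\geq 2$ and a list of $M\geq 1$ tests. A test is a triple $(S,a,b)$, where $S\subseteq[L]$ and $0\leq a\leq b\leq |S|$ are integers. For $D\geq 0$, a set $X\subseteq [L]$ is {\em $D$-feasible} if $a-D\leq |X\cap S|\leq b+D$ for every test. The system is {\em solvable} if it has a $0$-feasible set of exactly $L/2$ elements.
\end{definition}

\subsection{The construction}
Given a test system, we create $R=(8L+1)M$ {\it rounds} of $24L$ slots each. Round $i$, for $0\leq i<R$, has its origin at time $24Li$. Whenever we discuss one round, times are measured from its origin. The rounds are split into $8L+1$ {\it passes} of $M$ consecutive rounds, and in each pass every test is assigned to one round. The three {\it phases} of a round are $(0,8L]$, $(8L,16L]$, and $(16L,24L]$.

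There is an {\it element page} for every $j\in[L]$. In a round whose test is $(S,a,b)$, page $j$ is requested four times, as follows.
\begin{center}
\begin{tabular}{c|cccc}
 & first & second & third & fourth \\ \hline
$j\notin S$ & $0$ & $6L$ & $12L$ & $19L$ \\
$j\in S$ & $2L$ & $8L$ & $12L$ & $19L$
\end{tabular}
\end{center}
The round also has {\it fillers}. A filler is a request for a page that is not requested anywhere else in the input, so it needs a slot of its own. Their numbers are as follows.
\begin{center}
\begin{tabular}{c|cccc}
arrival time & $0$ & $4L$ & $8L$ & $16L$ \\ \hline
number of fillers & $7L+|S|-b$ & $b-a$ & $\frac{15L}{2}-|S|+a$ & $\frac{15L}{2}$
\end{tabular}
\end{center}
These four numbers are non-negative integers, and their sum is $22L$. Hence the instance has
\begin{equation}\label{eq:size}
N=26LR=26L(8L+1)M
\end{equation}
requests, and it can be constructed in time polynomial in $L$ and $M$.

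\subsection{From a feasible set to a schedule}

\begin{lemma}\label{lem:yes}
If the test system is solvable, then $\opt\leq 8L$.
\end{lemma}
\begin{proof}
Let $X$ be a $0$-feasible set with $|X|=L/2$. Consider a round with the test $(S,a,b)$, and let $s=|X\cap S|$, so that $a\leq s\leq b$. We transmit the element pages as follows.
\begin{itemize}
\item If $j\in X$, then page $j$ is transmitted in slots $2L+j$ and $12L+j$. The former slot serves the first request of this round and the fourth request of the previous round (if it exists), which arrived at time $-5L$. The latter slot serves the second and third requests.
\item If $j\notin X$, then the first and second requests are served in slot $6L+j$ if $j\notin S$, and in slot $8L+j$ if $j\in S$. The third and fourth requests are served in slot $19L+j$.
\end{itemize}
For $j\in X$, we transmit page $j$ once more in slot $24L+2L+j$ of the last round, to serve its final request. No slot is used twice, and all these response times are at most $8L$.

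Of the $b-a$ fillers arriving at time $4L$, we serve $b-s$ in $(4L,5L]$ and $s-a$ in $(10L,11L]$. These two intervals contain no transmissions of element pages, they are long enough as $b-a\leq L$, and the response times are at most $7L$.

The numbers of transmissions of element pages in the three phases are
$$|X|+|[L]\setminus(X\cup S)|=L-|S|+s, \qquad |X|+|S\setminus X|=\frac L2+|S|-s, \qquad L-|X|=\frac L2 \ .$$
Therefore, the numbers of slots that are still free in the three phases are $7L+|S|-b$, $\frac{15L}{2}-|S|+a$, and $\frac{15L}{2}$. These are exactly the numbers of fillers arriving at times $0$, $8L$, and $16L$. We serve each of those fillers in the phase that starts at its arrival time, with a response time of at most $8L$.
\end{proof}

\subsection{From a schedule to an almost feasible set}
In this subsection we fix a real number $0\leq\Delta\leq L$ and a schedule of cost at most $8L+\Delta$. We delete all transmissions that serve no request. The requests served by one transmission of an element page are consecutive among the requests for this page.

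\begin{claim}\label{cl:two}
Every transmission of an element page serves at most two requests.
\end{claim}
\begin{proof}
Consider three consecutive requests for one element page. If the earliest of them is the first, second, third, or fourth request of its round, then the latest of them arrives at least $10L$, $11L$, $12L$, or $11L$ time units after it, respectively. A transmission serving all three would give a response time above $10L$, whereas $8L+\Delta\leq 9L$.
\end{proof}

We say that a request for an element page is {\it single} if the transmission that serves it serves no other request. The purpose of having many passes is that one of them has no single requests. This use of repetition is familiar from lower bounds for problems on graphs of bounded treewidth \cite{LMS}.

\begin{claim}\label{cl:clean}
There is a pass in which no single request arrives.
\end{claim}
\begin{proof}
The last request arrives at time $24LR-5L$, so all transmissions take place by slot $24LR+3L+\Delta\leq 24LR+4L$. The fillers occupy $22LR$ slots, and thus there are at most $2LR+4L$ transmissions of element pages. Let $u$ be the number of single requests. There are $4LR$ requests for element pages, so by Claim \ref{cl:two} the number of these transmissions is $u+(4LR-u)/2=2LR+u/2$. We get $u\leq 8L$, while there are $8L+1$ passes.
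\end{proof}

\begin{lemma}\label{lem:no}
The test system has a $2\Delta$-feasible set.
\end{lemma}
\begin{proof}
Fix a pass as in Claim \ref{cl:clean}. In this pass, every request for page $j$ is paired with exactly one neighboring request for $j$, namely the one served by the same transmission. The partner of the earliest request for $j$ in the pass determines all the other pairs, and so one of the following holds in {\it all} rounds of the pass. Either the first request is paired with the second and the third with the fourth, or the first request is paired with the fourth request of the previous round and the second with the third. Let $X$ be the set of elements $j$ for which the latter case holds.

Consider a round of this pass with the test $(S,a,b)$, and let $s=|X\cap S|$. A pair is served after its later request arrives, and at most $8L+\Delta$ time units after its earlier request arrives. This gives the following.
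\begin{itemize}
\item For $j\in X$, page $j$ is transmitted in $(0,3L+\Delta]$ and in $(12L,16L+\Delta]$.
\item For $j\notin X\cup S$, page $j$ is transmitted in $(6L,8L+\Delta]$.
\item For $j\in S\setminus X$, page $j$ is transmitted in $(8L,10L+\Delta]$.
\item For $j\notin X$, page $j$ is transmitted in $(19L,20L+\Delta]$.
\end{itemize}
The fillers arriving at times $0$, $8L$, and $16L$ are served in $(0,8L+\Delta]$, $(8L,16L+\Delta]$, and $(16L,24L+\Delta]$, respectively. Each of these three intervals has at most $8L+\Delta$ slots. Counting the distinct pages transmitted in each of them, we find
\begin{align*}
(7L+|S|-b)+(L-|S|+s)&\leq 8L+\Delta \ ,\\
\left(\tfrac{15L}{2}-|S|+a\right)+(|X|+|S|-s)&\leq 8L+\Delta \ ,\\
\tfrac{15L}{2}+(L-|X|)&\leq 8L+\Delta \ .
\end{align*}
The first inequality gives $s\leq b+\Delta$. The third gives $|X|\geq L/2-\Delta$, and then the second gives $s\geq a+|X|-L/2-\Delta\geq a-2\Delta$. Every test is assigned to a round of the pass, and hence $X$ is $2\Delta$-feasible.
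\end{proof}

In summary, Lemmas \ref{lem:yes} and \ref{lem:no} prove the following.

\begin{corollary}\label{cor:reduction}
Let $0\leq\Delta\leq L$. If the test system is solvable, then the constructed instance has $\opt\leq 8L$. If the test system has no $2\Delta$-feasible set, then $\opt>8L+\Delta$.
\end{corollary}

\section{Excluding an EPTAS\label{sec:eptas}}
We reduce from the problem of deciding whether a simple graph $G$ on $n$ vertices has a clique of size $k$. This problem has no algorithm with running time $f(k)\cdot n^{O(1)}$ unless FPT=W[1] \cite{DF}, and no algorithm with running time $f(k)\cdot n^{o(k)}$ unless ETH fails \cite{CHKX}, for any computable $f$. We may assume that $2\leq k\leq n$ and that $G$ has an edge.

\paragraph{Codewords.}
Let $\ell=8\lceil\log_2 n\rceil$. A Hamming ball of radius $\ell/4$ in $\{0,1\}^{\ell}$ has at most $2^{0.82\ell}$ words, and $2^{0.18\ell}\geq n$. Thus, we can greedily assign words to the vertices so that any two of the words differ in more than $\ell/4$ positions. This takes polynomial time, as $2^{\ell}=n^{O(1)}$. If vertex $v$ has the word $x$, we let
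$$c(v)=\{h : x_h=1\}\cup\{\ell+h : x_h=0\}\subseteq[2\ell] \ .$$
Then $|c(v)|=\ell$, and $|c(u)\triangle c(v)|>\ell/2$ for $u\neq v$, where $\triangle$ denotes the symmetric difference.

\paragraph{The tests.}
Let $L=2k\ell$. We split $[L]$ into $k$ copies $B_1,\ldots,B_k$ of $[2\ell]$, and let $c_i(v)$ be the copy of $c(v)$ in $B_i$. For $1\leq i<j\leq k$, let ${\cal Z}_{ij}$ be the family of sets $c_i(u)\cup c_j(v)$ over all ordered pairs $(u,v)$ of adjacent vertices. For every such $i,j$ and {\it every} $S\subseteq B_i\cup B_j$, we include the test
$$\Big(S, \ \min_{Z\in{\cal Z}_{ij}}|S\cap Z|, \ \max_{Z\in{\cal Z}_{ij}}|S\cap Z|\Big) \ .$$
The number of tests is at most $k^2 2^{4\ell}=n^{O(1)}$, and they can be listed in polynomial time.

\begin{lemma}\label{lem:clique}
If $G$ has a clique of size $k$, then the system is solvable. If the system has an $\frac{\ell}{12}$-feasible set, then $G$ has a clique of size $k$.
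\end{lemma}
\begin{proof}
For a clique $v_1,\ldots,v_k$, let $X=\bigcup_i c_i(v_i)$. Then $|X|=L/2$ and $X\cap(B_i\cup B_j)\in{\cal Z}_{ij}$ for all $i<j$, so $X$ is $0$-feasible.

Next, let $X$ be $D$-feasible for $D=\ell/12$. Fix $i<j$, and let $Y=X\cap(B_i\cup B_j)$. All sets of ${\cal Z}_{ij}$ have $2\ell$ elements, so the test of $S=B_i\cup B_j$ gives $|Y|\geq 2\ell-D$. The test of $S=Y$ shows that some $Z\in{\cal Z}_{ij}$ satisfies $|Y|\leq|Y\cap Z|+D$. We get $|Y\setminus Z|\leq D$ and $|Z\setminus Y|=2\ell-|Y\cap Z|\leq 2D$, and therefore $|Y\triangle Z|\leq\ell/4$. That is, there are adjacent vertices $u,v$ such that
$$|(X\cap B_i)\triangle c_i(u)|\leq\frac{\ell}{4} \qquad\mbox{and}\qquad |(X\cap B_j)\triangle c_j(v)|\leq\frac{\ell}{4} \ .$$
By the triangle inequality, for each $i$ at most one vertex $v_i$ satisfies $|(X\cap B_i)\triangle c_i(v_i)|\leq\ell/4$. We have just shown that all the vertices $v_1,\ldots,v_k$ exist, and that every two of them are adjacent.
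\end{proof}

\begin{theorem}\label{thm:eptas}
Minimizing the maximum response time has no EPTAS unless FPT=W[1]. Under ETH, it has no approximation scheme with running time $f(\eps)\cdot N^{o(1/\eps)}$ for any computable function $f$.
\end{theorem}
\begin{proof}
We apply the construction of Section \ref{sec:encoding} to the system above. By (\ref{eq:size}), we have $N=n^{O(1)}$, with an exponent that does not depend on $k$. Let $\eps=\frac{1}{384k}$ and $\Delta=8\eps L=\ell/24$. By Lemma \ref{lem:clique} and Corollary \ref{cor:reduction}, $\opt\leq 8L$ if $G$ has a clique of size $k$, and $\opt>(1+\eps)8L$ otherwise. Thus, a $(1+\eps)$-approximation algorithm returns a schedule of cost at most $(1+\eps)8L$ if and only if the clique exists. The two running times in the statement would solve the clique problem in time $f'(k)\cdot n^{O(1)}$ and $f'(k)\cdot n^{o(k)}$, respectively, for a computable $f'$.
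\end{proof}

\section{Sharper lower bounds via discrepancy\label{sec:disc}}
Each test of the previous section involves only $O(\log N)$ elements, so it cannot be violated by more than $O(\log N)$. Here we use tests that may involve a constant fraction of the elements, and we obtain a violation of order $\sqrt{L\log N}$.

We start with the following {\it gap problem}, which has two constant parameters $d\geq 1$ and $0<\gamma<1$. The input is a CNF formula with $n$ variables and $q$ clauses. Every clause has between one and three literals, of distinct variables, and every variable appears in at least one and at most $d$ clauses. The task is to distinguish satisfiable formulas from {\it far} formulas, in which every assignment falsifies at least $\gamma q$ clauses. The gap problem is NP-hard for suitable $d$ and $\gamma$ \cite{ALMSS,PY}. Gap-ETH \cite{Dinur,MR} states that for suitable $d$, $\gamma$, and $\eta>0$, it cannot be solved in time $O(2^{\eta n})$. (The hypothesis is often stated for formulas with $O(n)$ clauses. The linear size reduction of \cite{PY} converts such formulas into the form used here.) Constants in this section may depend on $d$, $\gamma$, and $\eta$.

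\subsection{Converting a formula into equations}
We add two auxiliary variables for every clause. The elements are the literals $x$ and $\bar{x}$ of all variables, original and auxiliary. Their number is $L=2(n+2q)$. Since $n\leq 3q$ and $q\leq dn$, we have $L\leq 10q$ and $L\leq(2+4d)n$.

An {\it equation} is a condition $|X\cap C|=z(C)$ on an unknown set $X$ of elements. For every variable $x$ we have an equation with $C=\{x,\bar{x}\}$ and $z(C)=1$. For every clause we have an equation with $z(C)=3$, where $C$ consists of the literals of the clause and the positive literals of its two auxiliary variables. There are at most $L$ equations, and $z(C)\leq|C|$ for each of them.

An equation has at most five elements, and an element appears in at most $d+1$ equations. Therefore, we can greedily color the equations with $\kappa=5d+1$ colors so that equations of one color have disjoint sets. Let $\mu=\frac{\gamma}{10d\kappa}$.

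\begin{lemma}\label{lem:equations}
If the formula is satisfiable, then some set of $L/2$ elements satisfies all equations. If the formula is far, then every set $X$ violates at least $\mu L$ equations of some one color.
\end{lemma}
\begin{proof}
Consider a satisfying assignment. For a clause with $t\in\{1,2,3\}$ true literals, we set exactly $3-t$ of its auxiliary variables to true. The set of all true literals has $L/2$ elements and satisfies all equations.

Next, let the formula be far, and let $X$ be any set. We set a variable $x$ to true if and only if $x\in X$. If the equation of a clause holds, then $X$ contains a literal of this clause. If the equations of its variables hold as well, then this literal is true. Thus, each falsified clause can be charged to a violated equation, and each equation is charged at most $d$ times. We find that at least $\gamma q/d\geq\gamma L/(10d)$ equations are violated, and one color has at least a $1/\kappa$ fraction of them.
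\end{proof}

\subsection{Amplifying the violation}
Let $1\leq w\leq L$ be an integer, to be chosen later. Let $\Sigma$ be a list of at most $(2w)^4$ vectors in $\{-1,1\}^w$ such that the coordinates of a uniformly random member of $\Sigma$ are unbiased and $4$-wise independent. To obtain it, take a field of characteristic two with between $w$ and $2w$ elements, evaluate every polynomial of degree at most three at $w$ fixed points, and keep one bit of each value. The next claim is the standard fourth moment bound (see \cite{Berger}).

\begin{claim}\label{cl:moment}
For every $y\in\mathbb{R}^w$ and a uniformly random $\sigma\in\Sigma$, we have $\E\,|\sum_h\sigma_hy_h|\geq\|y\|_2/\sqrt3$.
\end{claim}
\begin{proof}
Let $W=\sum_h\sigma_hy_h$. By $4$-wise independence, $\E W^2=\|y\|_2^2$ and $\E W^4\leq 3\|y\|_2^4$. The claim follows from H\"older's inequality, which gives $\E W^2\leq(\E|W|)^{2/3}(\E W^4)^{1/3}$.
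\end{proof}

\paragraph{The tests.}
For each color, we place its equations in an array with $\lceil L/w\rceil$ rows and $w$ columns, with at most one equation per cell. We create one test for every choice of a color, a vector $\sigma\in\Sigma$, a sign $\tau\in\{-1,1\}$, and a subset $I$ of the rows. The test selects the equations of this color in the cells $(i,h)$ with $i\in I$ and $\sigma_h=\tau$. Its set $S$ is the union of their sets $C$, and $a=b$ is the sum of their values $z(C)$. The selected sets are disjoint, so $a\leq|S|$ and
\begin{equation}\label{eq:sum}
|X\cap S|-a=\sum_{C \text{ selected}}\big(|X\cap C|-z(C)\big) \qquad\mbox{for every } X \ .
\end{equation}
The number of tests is $M\leq 2\kappa(2w)^4\,2^{\lceil L/w\rceil}$.

\begin{lemma}\label{lem:amplify}
If the formula is satisfiable, then the system is solvable. If the formula is far, then the system has no $D$-feasible set for $D=\frac{\mu L}{7\sqrt w}$.
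\end{lemma}
\begin{proof}
The first part follows from Lemma \ref{lem:equations} and (\ref{eq:sum}). For the second part, fix any $X$, and consider a color in which it violates at least $\mu L$ equations. Let $y_{ih}=|X\cap C|-z(C)$ for the equation in cell $(i,h)$, and let $y_{ih}=0$ if the cell is empty. Let $\nu_i\leq w$ be the number of non-zero entries in row $i$. The entries are integers, so the Euclidean norm of this row is at least $\sqrt{\nu_i}\geq\nu_i/\sqrt w$. We apply Claim \ref{cl:moment} to every row and add the results. This shows that some $\sigma\in\Sigma$ satisfies
$$\sum_i\Big|\sum_h\sigma_hy_{ih}\Big|\geq\sum_i\frac{\nu_i}{\sqrt{3w}}\geq\frac{\mu L}{\sqrt{3w}} \ .$$
For $\tau\in\{-1,1\}$, let $y_i^{\tau}=\sum_{h:\sigma_h=\tau}y_{ih}$. The left hand side is at most $\sum_i|y_i^{1}|+\sum_i|y_i^{-1}|$, and hence some $\tau$ satisfies $\sum_i|y_i^{\tau}|\geq\frac{\mu L}{2\sqrt{3w}}$. Either the rows with $y_i^{\tau}>0$ or the rows with $y_i^{\tau}<0$ contribute at least half of this sum, and we let $I$ be this set of rows. By (\ref{eq:sum}), the corresponding test has
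$$\big||X\cap S|-a\big|=\Big|\sum_{i\in I}y_i^{\tau}\Big|\geq\frac{\mu L}{4\sqrt{3w}}>\frac{\mu L}{7\sqrt w} \ .$$
Since $a=b$, the set $X$ is not $D$-feasible.
\end{proof}

Combining the last lemma with Corollary \ref{cor:reduction} and (\ref{eq:size}), and using $w\leq L$, we obtain the following.

\begin{corollary}\label{cor:gap}
Given a formula and an integer $1\leq w\leq L$, one can construct in time $N^{O(1)}$ an instance with $N=O(L^6\,2^{L/w})$ requests such that $\opt\leq 8L$ if the formula is satisfiable, and $\opt>8L+\frac{\mu L}{14\sqrt w}$ if the formula is far.
\end{corollary}

\subsection{Choosing the number of columns}
Our two remaining lower bounds use an almost linear value of $w$ and a constant value of $w$, respectively. In both proofs we may assume that $L$ is sufficiently large.

\begin{theorem}\label{thm:additive}
There is a constant $c>0$ such that, unless P=NP, no polynomial time algorithm has additive error at most $c\sqrt{\opt\ln N}$.
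\end{theorem}
\begin{proof}
We use Corollary \ref{cor:gap} with $w=\lceil L/\ln L\rceil$. Then $2^{L/w}\leq L$, so $N\leq L^8$ and the construction takes polynomial time. As $w\leq 2L/\ln L$, a far formula gives $\opt>8L+\frac{\mu}{20}\sqrt{L\ln L}$. For a satisfiable formula, an algorithm as in the statement returns a schedule of cost at most
$$8L+c\sqrt{8L\cdot 8\ln L}=8L+8c\sqrt{L\ln L} \ .$$
For $c=\mu/160$, this algorithm would solve the NP-hard gap problem.
\end{proof}

\begin{theorem}\label{thm:exponent}
Under Gap-ETH, there are constants $c>0$ and $\eps_0>0$ such that for every fixed $0<\eps\leq\eps_0$, no $(1+\eps)$-approximation algorithm runs in time $O(N^{c/\eps^2})$.
\end{theorem}
\begin{proof}
Let $\theta=\mu/112$, and let $c=\frac{\eta\theta^2}{4(2+4d)}$. We choose $\eps_0\leq\theta$ to be so small that the construction of Corollary \ref{cor:gap} takes time $O(N^{c/\eps_0^2})$. For $\eps\leq\eps_0$, let $w=\lfloor\theta^2/\eps^2\rfloor$, and note that $\frac{\theta^2}{2\eps^2}\leq w\leq\frac{\theta^2}{\eps^2}$.

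By the upper bound on $w$, we have $\frac{\mu L}{14\sqrt w}\geq 8\eps L$. Thus, a far formula gives $\opt>(1+\eps)8L$, and a $(1+\eps)$-approximation algorithm solves the gap problem. Since $w$ is a constant, $N\leq 2^{2L/w}$ holds for large $L$. By the lower bound on $w$ and by $L\leq(2+4d)n$, we get
$$N^{c/\eps^2}\leq 2^{2cL/(w\eps^2)}\leq 2^{4cL/\theta^2}\leq 2^{\eta n} \ .$$
The gap problem would be solved in time $O(2^{\eta n})$, contradicting Gap-ETH.
\end{proof}

\section{Algorithms that match the lower bounds\label{sec:alg}}
The group-based rounding used below, and the plan of combining it with dynamic programming for small optimal costs, are due to Im and Sviridenko \cite{IS}. We give complete proofs because the comparison with Theorems \ref{thm:additive} and \ref{thm:exponent} depends on the exact parameters.

\paragraph{Preprocessing.}
Transmitting the requested pages cyclically shows that $\opt\leq N$. We shift time so that the first arrival is at time $0$, and we shorten to $N$ every longer gap between consecutive arrival times. Schedules of cost at most $N$ can be transferred between the two instances without changing their costs, and any other schedule can be replaced with the cyclic one. For an integer $1\leq F\leq N$, the {\it window} of a request $(p,r)$ is $(r,r+F]$. After the preprocessing, all windows are contained in $(0,T]$ for $T=N^2$.

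\subsection{Rounding a linear program}

\begin{lemma}\label{lem:lp}
There is a polynomial time algorithm that, given $F$, either finds a schedule of cost at most $F+3\sqrt{F\ln(2N)}$ or correctly reports that $F<\opt$.
\end{lemma}
\begin{proof}
Consider the following linear program. It has a variable $y_{p,t}\geq 0$ for every page $p$ and slot $t\in(0,T]$, which is fixed to zero unless $t$ belongs to a window of $p$. The constraints are
$$\sum_p y_{p,t}\leq 1 \ \mbox{ for every slot } t, \qquad \sum_{t\in(r,r+F]}y_{p,t}\geq 1 \ \mbox{ for every request } (p,r) \ .$$
If it is infeasible, then $F<\opt$. Otherwise, let $y$ be a solution.

A {\it session} of page $p$ is a maximal interval of slots covered by windows of $p$. If a session of $p$ contains slot $t$, then $p$ has total value at least $1$ in the $2F-1$ slots of $(t-F,t+F-1]$. Hence every slot is contained in fewer than $2F$ sessions. As sessions are intervals, we can partition them into at most $2F$ groups, each consisting of disjoint sessions. For a group $g$, let $Y_g(t)$ be the sum of the values $y_{p,t'}$ such that $t'\leq t$ and $t'$ belongs to a session of $p$ in group $g$. Let $Y(t)=\sum_gY_g(t)$. Then $Y(t)-Y(u)\leq t-u$ for $u\leq t$.

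Choose $\alpha_g\in[0,1)$ for every group. If $\lfloor Y_g(t)+\alpha_g\rfloor>\lfloor Y_g(t-1)+\alpha_g\rfloor$, then in slot $t$ the group places an {\it order} for the page of its session that contains $t$. Each window is contained in one session, and the function $Y_g$ of its group increases by at least $1$ during the window. Thus, every request has an order for its page within its window. Since $y_{p,t}\leq 1$, the number of orders placed by slot $t$ is $Z(t)=\sum_g\lfloor Y_g(t)+\alpha_g\rfloor$.

Let $\lambda$ be a rational number with $\sqrt{2F\ln(2N)}\leq\lambda\leq\frac32\sqrt{F\ln(2N)}$, and call a slot $t$ {\it bad} if $|Z(t)-Y(t)|\geq\lambda$. Suppose that the values $\alpha_g$ are independent and uniform. Then $Z(t)$ is a sum of at most $2F$ independent variables, each ranging over two consecutive integers, and $\E Z(t)=Y(t)$. By Hoeffding's inequality \cite{Hoeffding}, slot $t$ is bad with probability at most $2e^{-\lambda^2/F}\leq\frac{1}{2T}$. The expected number of bad slots is therefore at most $\frac12$.

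We fix the values $\alpha_g$ one at a time without increasing the conditional expectation of this number, which results in no bad slots. This takes polynomial time. Indeed, the range of $\alpha_g$ splits into at most $T+1$ intervals on which all the values $\lfloor Y_g(t)+\alpha_g\rfloor$ are constant, and the conditional distribution of each $Z(t)$ can be computed exactly by convolving the distributions of its terms.

Finally, we execute the orders by FIFO, one per slot, where an order may be executed in the slot in which it is placed. Consider an order placed in slot $t$ and executed in slot $t'$. Let $u<t$ be the last time at which the queue is empty at the end of a slot, or $u=0$ if there is no such time. Every slot of $(u,t']$ executes an order placed in $(u,t]$, so
$$t'-u\leq Z(t)-Z(u)\leq Y(t)-Y(u)+2\lambda\leq t-u+2\lambda \ .$$
Thus, no order is delayed by more than $2\lambda$, and the cost is at most $F+2\lambda$.
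\end{proof}

\subsection{Dynamic programming for small costs}

\begin{lemma}\label{lem:dp}
There is an algorithm that, given $F$ and $0<\eps\leq 1$, runs in time $(17/\eps)^{O(F)}N^{O(1)}$, and either finds a schedule of cost at most $(1+\eps)F$ or correctly reports that $F<\opt$.
\end{lemma}
\begin{proof}
Let $\beta=\lfloor\eps F/2\rfloor+1$, so that $\eps F/2<\beta\leq F$. Block $k$ is the interval $(\beta(k-1),\beta k]$, and $P_k$ is the set of pages having a window that meets block $k$. If $F\geq\opt$, then an optimal schedule transmits all pages of $P_k$ within an interval of $\beta+2F-2\leq 3F$ slots. Thus, we report that $F<\opt$ if some $P_k$ has more than $3F$ pages.

A {\it plan} is a sequence of sets $Q_k\subseteq P_k$ with $|Q_k|\leq\beta$, such that for every request, its page belongs to $Q_k$ for some block $k$ meeting its window. If $F\geq\opt$, then a plan exists, since we can let $Q_k$ consist of the pages of $P_k$ that an optimal schedule transmits in block $k$. Conversely, given a plan, we transmit the pages of $Q_k$ in the slots $\beta k,\ldots,\beta k+\beta-1$. If block $k$ meets $(r,r+F]$, then $\beta k>r$ and $\beta k+\beta-1\leq r+F+2(\beta-1)$. Hence this schedule has cost at most $(1+\eps)F$.

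It remains to search for a plan. A window meets at most $h=\lceil(F-1)/\beta\rceil+1$ blocks, and $\beta h\leq 3F$. We process the blocks in increasing order, using the last $h$ sets as the state of a dynamic program, and we check each request at the last block that meets its window. The number of choices for one set is at most
$$\sum_{i=0}^{\beta}\binom{3F}{i}\leq\left(\frac{3eF}{\beta}\right)^{\beta}\leq\left(\frac{17}{\eps}\right)^{\beta} \ ,$$
and so there are at most $(17/\eps)^{3F}$ states per block.
\end{proof}

\begin{theorem}\label{thm:alg}
A schedule of cost at most $\opt+3\sqrt{\opt\ln(2N)}$ can be found in polynomial time. For every $0<\eps\leq\frac12$, a schedule of cost at most $(1+\eps)\opt$ can be found in time $N^{O(\log(1/\eps)/\eps^2)}$.
\end{theorem}
\begin{proof}
For the first part, we apply Lemma \ref{lem:lp} for $F=1,2,\ldots$ until a schedule is found. This happens for some $F\leq\opt$. For the second part we do the same, except that we use Lemma \ref{lem:dp} for the values $F<9\ln(2N)/\eps^2$. For these values the running time is $N^{O(\log(1/\eps)/\eps^2)}$, and for all other values we have $3\sqrt{F\ln(2N)}\leq\eps F$.
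\end{proof}

In summary, by Theorems \ref{thm:additive} and \ref{thm:alg}, the best additive error achievable in polynomial time is $\Theta(\sqrt{\opt\log N})$ unless P=NP. By Theorems \ref{thm:exponent} and \ref{thm:alg}, under Gap-ETH the best degree of a PTAS is between $\Omega(1/\eps^2)$ and $O(\log(1/\eps)/\eps^2)$.

\end{document}
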